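\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}
\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\WtwoR}{\mathsf{W2R}}
\newcommand{\twoMLR}{\mathsf{2MLR}}
\newcommand{\atom}{\mathsf{Atoms}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LRmu}{\leq_{LR(\mu)}}
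\newcommand{\Dmu}{\mathscr{D}_{LR(\mu)}}

\title{Trivial measures from copying and waiting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Porter showed that every finite distributive lattice occurs as the structure of $LR(\mu)$-degrees for some computable measure $\mu$ that is trivial, that is, carried by its atoms. We give a short proof that assumes only the existence of a $\Delta^0_2$ Martin-L\"of random sequence. The measure comes from a single functional which, at each stage, either copies the next bit of its input or writes a zero. The same functional gives Porter's separations of randomness notions, including his counterexample to a claim of Schnorr.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Randomness for computable measures with atoms goes back to Levin and Zvonkin \cite{ZL70} and Schnorr \cite{Sch77}. Kautz \cite{Kau91} called a measure \emph{trivial} if its atoms carry all of its mass. Such a measure may still have random sequences that are not atoms, and Porter \cite{Por15} used these to refute Schnorr's claim that Martin-L\"of and Schnorr randomness agree for trivial computable measures.

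Porter also studied how oracles act on these sequences. Adapting a definition of Nies \cite{Nie05}, he writes $X\LRmu Y$ if every sequence that is $\mu$-Martin-L\"of random relative to $Y$ is also $\mu$-Martin-L\"of random relative to $X$. The partial order $\Dmu$ of equivalence classes of this preorder is the structure of \emph{$LR(\mu)$-degrees}. His main theorem is the following.

\begin{theorem}[{Porter \cite[Theorem 5.2]{Por15}}]\label{thm:main}
If $L$ is a finite distributive lattice, then $\Dmu\cong L$ for some trivial computable measure $\mu$.
\end{theorem}

Our aim is to prove this more simply. Porter's proof, the only earlier one known to us, descends through the levels of $L$ and attaches to each element a set of joins of independent random sequences. Case analyses show that the assignment is well defined and respects the lattice operations, and a further analysis matches oracles to elements of $L$. Each join is then coded by its own \emph{tally functional}, and the induced measures are averaged.

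We make two changes. First, one functional handles all the sequences at once. It writes its input bits unchanged, with pauses between them, so its fibres can be read off from one identity. Second, the sequences and the oracles are given by formulas. Write $L$ as the lattice of down-sets of a poset $P$, and split a $\Delta^0_2$ random sequence into columns indexed by $P$. The sequence attached to $p$ consists of the columns $q\geq p$, and the oracle attached to a down-set $D$ consists of the columns $q\in D$. This removes the recursion through $L$ and its case analyses.

Several ideas are borrowed. Slowing a functional down by an approximation to a random sequence is due to Bienvenu and Porter \cite{BP12}. It was developed in \cite{Por15}, and the variant closest to ours is that of H\"olzl and Porter \cite[Theorem 3.1]{HP19}. Coding the order by joins of independent columns is Porter's idea. We also use the Levin--Zvonkin argument for preservation of randomness, Shen's argument for its converse (see \cite{BP12}), the easy half of van Lambalgen's theorem \cite{vL90}, and Birkhoff's representation theorem \cite{Bir37}. Each takes a few lines in the form needed, and we include the proofs.

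Section \ref{sec:background} fixes definitions, and Section \ref{sec:copy} constructs the measures. Section \ref{sec:separating} derives Porter's separation theorems. Section \ref{sec:lattices}, which does not depend on Section \ref{sec:separating}, proves Theorem \ref{thm:main}.

For background on computability and randomness, see \cite{DH10}. We write $Y\uh n$ for the first $n$ bits of $Y\in\cs$, and $\sigma\prec Y$ if the string $\sigma$ is a prefix of $Y$. The cylinder $\{Y:\sigma\prec Y\}$ is $\cyl{\sigma}$, and $\lambda$ is Lebesgue measure. A sequence $B$ is $\Delta^0_2$ if it is the pointwise limit of uniformly computable sequences $(B_t)_{t\in\omega}$, or equivalently if $B\leq_T\emptyset'$.

\section{Measures, Tests, and Functionals}\label{sec:background}

A Borel probability measure $\mu$ on $\cs$ is \emph{computable} if the reals $\mu(\cyl{\sigma})$ are uniformly computable. We put $\atom_\mu=\{Z:\mu(\{Z\})>0\}$, so that $\mu$ is trivial when $\mu(\atom_\mu)=1$.

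\begin{definition}
Let $\mu$ be computable and $X\in\cs$. A \emph{$\mu$-test relative to $X$} is a sequence $(\U_n)_{n\in\omega}$ of uniformly $X$-effectively open sets with $\mu(\U_n)\leq 2^{-n}$. It \emph{covers} the members of $\bigcap_n\U_n$. The sequences covered by no such test form the class $\MLR_\mu^X$.
\end{definition}

We omit $\mu$ when $\mu=\lambda$, and $X$ when $X=\emptyset$. Atoms lie in no null set, so $\atom_\mu\subseteq\MLR^X_\mu$ for all $X$. If $Y\leq_T X$, then the test $(\cyl{Y\uh n})_{n\in\omega}$ shows that $Y\notin\MLR^X$. There is a $\Delta^0_2$ sequence in $\MLR$, for example Chaitin's $\Omega$ \cite{Cha75}.

A total Turing functional $\Phi\colon\cs\to\cs$ induces the measure $\lambda_\Phi(\mathcal{A})=\lambda(\Phi^{-1}(\mathcal{A}))$. By compactness, $\Phi^{-1}(\cyl{\tau})$ is a finite union of cylinders that can be computed from $\tau$. Hence $\lambda_\Phi$ is computable.

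\begin{lemma}[Levin and Zvonkin]\label{lem:pullback}
If $\Phi$ is a total Turing functional and $Y\in\MLR^X$, then $\Phi(Y)\in\MLR^X_{\lambda_\Phi}$.
\end{lemma}

\begin{proof}
If $(\U_n)$ is a $\lambda_\Phi$-test relative to $X$ covering $\Phi(Y)$, then $(\Phi^{-1}(\U_n))$ is a $\lambda$-test relative to $X$ covering $Y$, because $\lambda(\Phi^{-1}(\U_n))=\lambda_\Phi(\U_n)$.
\end{proof}

\section{Copying Functionals}\label{sec:copy}

Let $\F$ be a finite set of $\Delta^0_2$ sequences, and fix an approximation $(B_t)_{t\in\omega}$ to each $B\in\F$.

\begin{definition}
The \emph{copying functional} $\Phi$ of $\F$ runs on input $Y$ in stages $t=0,1,\dots$, writing one bit per stage. Let $\sigma_t^Y$ be the prefix of $Y$ read before stage $t$, with $\sigma^Y_0$ empty. At stage $t$:
\begin{itemize}
\item if $\sigma_t^Y\prec B_t$ for some $B\in\F$, then \emph{copy}: read the next bit of $Y$ and write it;
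\item otherwise \emph{wait}: read nothing and write $0$.
\end{itemize}
\end{definition}

This is a total Turing functional, since the choice at stage $t$ is a computable function of $t$ and $\sigma^Y_t$.

\begin{lemma}\label{lem:copy}
Let $Y\in\cs$.
\begin{itemize}
\item[($i$)] $\Phi^{-1}(\cyl{\Phi(Y)\uh t})=\cyl{\sigma_t^Y}$ for every $t$.
\item[($ii$)] $\Phi$ reads all of $Y$ if and only if $Y\in\F$.
\end{itemize}
\end{lemma}

\begin{proof}
($i$) The runs on two inputs $Y$ and $Y'$ are identical until they read the first bit at which $Y$ and $Y'$ differ, and at that stage they write different bits. So the first $t$ output bits agree exactly when no such bit is read before stage $t$, that is, when $\sigma_t^Y\prec Y'$.

($ii$) Since $\F$ is finite, for each string $\sigma$ and all sufficiently large $t$ we have
\[
(\exists B\in\F)\ \sigma\prec B_t\quad\Longleftrightarrow\quad(\exists B\in\F)\ \sigma\prec B.
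\]
If $Y\in\F$, then $\Phi$ therefore cannot wait forever at any prefix of $Y$. If $Y\notin\F$, choose $\sigma\prec Y$ that is a prefix of no member of $\F$. At all sufficiently late stages, $\Phi$ waits whenever the string read so far extends $\sigma$. So it reads only finitely many bits.
\end{proof}

\begin{theorem}\label{thm:measure}
Let $\Phi$ be the copying functional of $\F$, and let $\mu=\lambda_\Phi$.
\begin{itemize}
\item[($i$)] $\Phi$ is injective on $\F$, and $\Phi(Y)\in\atom_\mu$ if and only if $Y\notin\F$. In particular, the computable measure $\mu$ is trivial.
\item[($ii$)] $\MLR_\mu^X=\atom_\mu\cup\Phi(\F\cap\MLR^X)$ for every $X\in\cs$.
\end{itemize}
\end{theorem}

\begin{proof}
($i$) By Lemma \ref{lem:copy}, the fibre $\Phi^{-1}(\{\Phi(Y)\})=\bigcap_t\cyl{\sigma^Y_t}$ is $\{Y\}$ if $Y\in\F$, and is a cylinder otherwise. This gives the first sentence, and $\mu(\atom_\mu)=\lambda(\cs\setminus\F)=1$.

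($ii$) The inclusion $\supseteq$ follows from Lemma \ref{lem:pullback}. Suppose that $Z$ is not in the right-hand side. Its fibre is then either empty or a singleton $\{B\}$ with $B\in\F\setminus\MLR^X$. In both cases some $\lambda$-test $(\U_n)$ relative to $X$ covers the fibre. Put
\[
\V_n=\bigcup\bigl\{\cyl{\tau}:\Phi^{-1}(\cyl{\tau})\subseteq\U_n\bigr\}.
\]
The condition on $\tau$ is $X$-c.e.\ uniformly in $n$, by compactness, and $\mu(\V_n)\leq\lambda(\U_n)\leq2^{-n}$. The compact sets $\Phi^{-1}(\cyl{Z\uh t})$ decrease to the fibre of $Z$, so for each $n$ one of them lies in $\U_n$. Thus $(\V_n)$ covers $Z$, and $Z\notin\MLR_\mu^X$.
\end{proof}

Since $\Phi$ sends the members of $\F$ to distinct non-atoms, we obtain the following.

\begin{corollary}\label{cor:lr}
For every finite set $\F$ of $\Delta^0_2$ sequences there is a trivial computable measure $\mu$ such that, for all $X,Y\in\cs$,
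\[
X\LRmu Y\quad\Longleftrightarrow\quad\F\setminus\MLR^X\subseteq\F\setminus\MLR^Y.
\]
\end{corollary}

\section{Separations of Randomness Notions}\label{sec:separating}

Porter uses three different functionals for the separations in \cite[Section 4]{Por15}. All of these separations follow from Theorem \ref{thm:measure} with $\F$ a singleton.

Let $\twoMLR_\mu=\MLR_\mu^{\emptyset'}$, and let $\WtwoR_\mu\subseteq\MLR_\mu$ be the class of sequences lying in no $\mu$-null $\Pi^0_2$ class. Let $\SR_\mu$ be the class of sequences covered by no unrelativized $\mu$-test $(\U_n)$ for which the reals $\mu(\U_n)$ are uniformly computable. All three classes contain $\atom_\mu$.

\begin{theorem}[Porter]
For each $\Delta^0_2$ sequence $A\in\MLR$ there is a trivial computable measure $\mu$ with
\[
\MLR_\mu^A=\twoMLR_\mu=\WtwoR_\mu=\atom_\mu\subsetneq\MLR_\mu.
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:measure} to $\F=\{A\}$. Then $C=\Phi(A)$ is the only non-atom in $\MLR_\mu$. Both $A$ and $\emptyset'$ compute $A$, so $\MLR^A_\mu=\twoMLR_\mu=\atom_\mu$. Finally, $C\leq_T A$ has a $\Delta^0_2$ approximation $(C_t)$, so
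\[
\{C\}=\{Z:\forall n\,\forall s\,\exists t>s\ (Z\uh n=C_t\uh n)\}
\]
is a $\mu$-null $\Pi^0_2$ class. Hence $C\notin\WtwoR_\mu$.
\end{proof}

\begin{theorem}[Porter]
There is a trivial computable measure $\mu$ with $\MLR_\mu=\atom_\mu\subsetneq\SR_\mu$.
\end{theorem}

\begin{proof}
Nies, Stephan, and Terwijn \cite{NST05} proved that every high Turing degree contains a member of $\SR\setminus\MLR$. Take such a sequence $B\equiv_T\emptyset'$, and apply Theorem \ref{thm:measure} to $\F=\{B\}$. Then $\MLR_\mu=\atom_\mu$, and $\Phi(B)$ is not an atom. Pulling a test back as in Lemma \ref{lem:pullback} preserves the measures of its components exactly, so $\Phi(B)\in\SR_\mu$.
\end{proof}

\section{Realizing Finite Distributive Lattices}\label{sec:lattices}

Let $L$ be a finite distributive lattice. Let $P$ be the poset of its \emph{join-irreducible} elements, the nonzero elements that are not joins of two smaller ones. A \emph{down-set} is a downward closed subset of $P$. For $p\in P$, put $\up p=\{q\in P:q\geq p\}$.

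\begin{lemma}[Birkhoff]\label{lem:birkhoff}
$L$ is isomorphic to the set of down-sets of $P$, ordered by inclusion.
\end{lemma}

\begin{proof}
By induction, each $a\in L$ is the join of $D_a=\{p\in P:p\leq a\}$. So $a\leq b$ if and only if $D_a\subseteq D_b$. Given a down-set $D$, let $a=\bigvee D$, so that $D\subseteq D_a$. If $p\in D_a$, distributivity gives $p=\bigvee_{q\in D}(p\wedge q)$. Then $p=p\wedge q$ for some $q\in D$, and $p\in D$. Thus $D=D_a$.
\end{proof}

If $L$ has one element, Theorem \ref{thm:main} is Corollary \ref{cor:lr} with $\F=\emptyset$. So assume $P\neq\emptyset$, and partition $\omega$ into infinite computable sets $I_p$, for $p\in P$. For $Y\in\cs$ and nonempty $S\subseteq P$, let $Y[S]$ be the subsequence of $Y$ at the positions in $\bigcup_{p\in S}I_p$. Put $Y[\emptyset]=0^\omega$. Fix a $\Delta^0_2$ sequence $R\in\MLR$.

\begin{lemma}\label{lem:columns}
Let $S,T\subseteq P$ with $S\neq\emptyset$, and let $X\in\cs$.
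\begin{itemize}
\item[($i$)] If $S\subseteq T$ and $R[S]\notin\MLR^X$, then $R[T]\notin\MLR^X$.
\item[($ii$)] $R[S]\notin\MLR^{R[T]}$ if and only if $S\cap T\neq\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
($i$) We obtain $R[S]$ from $R[T]$ by keeping the bits at an infinite computable set of positions. This operation is a total functional that induces $\lambda$, so Lemma \ref{lem:pullback} applies.

($ii$) If $q\in S\cap T$, then $R[\{q\}]\leq_T R[T]$, so $R[\{q\}]\notin\MLR^{R[T]}$. By ($i$), $R[S]\notin\MLR^{R[T]}$.

Now let $S\cap T=\emptyset$, and suppose that a test relative to $R[T]$ covers $R[S]$. Run its enumeration with an arbitrary oracle $Z$, discarding any cylinder that would raise the measure of the $n$th component above $2^{-n}$. This gives a test $(\U_n^Z)$ for every $Z$, equal to the given test when $Z=R[T]$. The sets
\[
\W_n=\bigl\{Y:Y[S]\in\U_n^{Y[T]}\bigr\}
\]
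are uniformly effectively open and contain $R$. Under $\lambda$, the sequence $Y[S]$ has distribution $\lambda$ and is independent of $Y[T]$. So $\lambda(\W_n)\leq2^{-n}$ by Fubini's theorem, contradicting $R\in\MLR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Corollary \ref{cor:lr} to the $\Delta^0_2$ sequences $R[\up p]$, for $p\in P$. For the resulting trivial computable measure $\mu$,
\[
X\LRmu Y\iff N(X)\subseteq N(Y),\qquad\text{where}\quad N(X)=\{p\in P:R[\up p]\notin\MLR^X\}.
\]
So $\Dmu$ is isomorphic to the range of $N$, ordered by inclusion.

Each $N(X)$ is a down-set by Lemma \ref{lem:columns}($i$), since $q\leq p$ implies $\up p\subseteq\up q$. Conversely, if $D$ is a down-set, then Lemma \ref{lem:columns}($ii$) gives
\[
N(R[D])=\{p\in P:\up p\cap D\neq\emptyset\}=D.
\]
The range of $N$ thus consists exactly of the down-sets of $P$, and $\Dmu\cong L$ by Lemma \ref{lem:birkhoff}.
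\end{proof}

\begin{example}
Let $P=\{0,1,2\}$, with $2<_P0$ as the only strict relation, and let $A_i=R[\{i\}]$. Up to a computable rearrangement of bits, the sequences $R[\up p]$ are $A_0$, $A_1$, and $A_0\oplus A_2$. These are the sequences of the six-element example in \cite[Section 5]{Por15}. The six degrees are those of the oracles
\[
\emptyset,\quad A_1,\quad A_2,\quad A_1\oplus A_2,\quad A_0\oplus A_2,\quad A_0\oplus A_1\oplus A_2.
\]
\end{example}

\begin{remark}
An oracle representing a given element of $L$ must keep certain sequences random and make all the others non-random. In the arXiv version of \cite{Por15}, the oracle is drawn from a set of measure one, which secures only the first requirement. The oracle $R[D]$ meets both.
\end{remark}

Porter asks whether $\Dmu$ can be a finite non-distributive lattice for a trivial computable $\mu$. We do not settle this. By Corollary \ref{cor:lr}, a positive answer would follow from a positive answer to a question about Lebesgue measure alone.

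\begin{question}
Is there a finite set $\F$ of $\Delta^0_2$ sequences such that the sets $\F\setminus\MLR^X$, for $X\in\cs$, form a non-distributive lattice under inclusion?
\end{question}

\begin{thebibliography}{NST05}

\bibitem[BP12]{BP12}
Laurent Bienvenu and Christopher Porter.
Strong reductions in effective randomness.
\emph{Theoret. Comput. Sci.}, 459:55--68, 2012.

\bibitem[Bir37]{Bir37}
Garrett Birkhoff.
Rings of sets.
\emph{Duke Math. J.}, 3(3):443--454, 1937.

\bibitem[Cha75]{Cha75}
Gregory J. Chaitin.
A theory of program size formally identical to information theory.
\emph{J. ACM}, 22(3):329--340, 1975.

\bibitem[DH10]{DH10}
Rodney G. Downey and Denis R. Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}.
Springer, New York, 2010.

\bibitem[HP19]{HP19}
Rupert H\"olzl and Christopher P. Porter.
Rank and randomness.
\emph{J. Symb. Log.}, 84(4):1527--1543, 2019. arXiv:1707.00378.

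\bibitem[Kau91]{Kau91}
Steven Kautz.
\emph{Degrees of Random Sets}.
PhD thesis, Cornell University, 1991.

\bibitem[Nie05]{Nie05}
Andr\'e Nies.
Lowness properties and randomness.
\emph{Adv. Math.}, 197(1):274--305, 2005.

\bibitem[NST05]{NST05}
Andr\'e Nies, Frank Stephan, and Sebastiaan A. Terwijn.
Randomness, relativization and Turing degrees.
\emph{J. Symbolic Logic}, 70(2):515--535, 2005.

\bibitem[Por15]{Por15}
Christopher P. Porter.
Trivial measures are not so trivial.
\emph{Theory Comput. Syst.}, 56(3):487--512, 2015. Numbering refers to arXiv:1503.06332.

\bibitem[Sch77]{Sch77}
Claus-Peter Schnorr.
A survey of the theory of random sequences.
In \emph{Basic Problems in Methodology and Linguistics}, pages 193--211. Reidel, Dordrecht, 1977.

\bibitem[vL90]{vL90}
Michiel van Lambalgen.
The axiomatization of randomness.
\emph{J. Symbolic Logic}, 55(3):1143--1167, 1990.

\bibitem[ZL70]{ZL70}
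A. K. Zvonkin and L. A. Levin.
The complexity of finite objects and the basing of the concepts of information and randomness on the theory of algorithms.
\emph{Uspehi Mat. Nauk}, 25(6):85--127, 1970.

\end{thebibliography}

\end{document}
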